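\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
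\newcommand{\pd}{\operatorname{pd}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\rigid}{\text{-}\mathrm{rigid}}
\newcommand{\tilt}{\text{-}\mathrm{tilt}}

\begin{document}

\begin{center}
{\Large\bf Relative cluster tilting objects as cones\\[2pt] of projective presentations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $T$ be a cluster-tilting object in a Hom-finite Krull--Schmidt triangulated category $\D$, and put $\la=\End_\D(T)^{op}$. Yang and Zhu proved that the basic $T[1]$-cluster tilting objects of $\D$ and the basic support $\tau$-tilting $\la$-modules form isomorphic posets. We give a short, self-contained proof of their theorem, including its versions for $\tau$-rigid pairs, $\tau$-tilting modules and tilting modules. We send a pair $(M,P)$ to the direct sum of $P[1]$ and the cone of a minimal projective presentation of $M$. Krull--Schmidt cancellation shows that this parametrizes all objects of $\D$, and one exact sequence matches the two notions of rigidity. No Serre functor or quotient category is needed.
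\end{abstract}

\section{Introduction}

Cluster-tilting objects entered representation theory through the categorification of cluster algebras \cite{BMRRT}. Such an object $T$ ties a triangulated category $\D$ to the algebra $\la=\End_\D(T)^{op}$, by means of an equivalence $\D/[T[1]]\simeq\md\la$ \cite{BMR,KR,KZ,IY}. For a $2$-Calabi--Yau category, Adachi, Iyama and Reiten \cite[Theorem 4.1]{AIR} showed that cluster-tilting objects correspond to support $\tau$-tilting modules. In general there are too few cluster-tilting objects for this to hold, and Yang and Zhu \cite{YZ} found the right replacement.

\begin{defn}[\cite{YZ}]
An object $X$ of $\D$ is \emph{$T[1]$-rigid} if $[T[1]](X,X[1])=0$, that is, if no non-zero morphism $X\to X[1]$ factors through $\add T[1]$. It is \emph{$T[1]$-cluster tilting} if moreover $|X|=|T|$.
\end{defn}

Our purpose is to simplify the proof of their main theorem \cite[Theorems 1.2, 3.6 and Proposition 4.4]{YZ}.

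\begin{thm}[see Theorem \ref{main} and Proposition \ref{order} for details]\label{intro}
The functor $\Hom_\D(T,-)$ induces an isomorphism from the poset of basic $T[1]$-cluster tilting objects of $\D$ to the poset of basic support $\tau$-tilting $\la$-modules, both taken up to isomorphism.
\end{thm}

The original proof assumes a Serre functor. It combines the equivalence above, its compatibility with Auslander--Reiten translations \cite{IY}, a version of Palu's duality \cite{Pa}, and a theorem on projective dimensions \cite{BBT}. The simplest earlier proof of the bijections that we know is due to Fu, Geng and Liu \cite[Section 2]{FGL}, who removed the Serre functor and allowed $T$ to be any rigid object; see \cite{YZZ,ZZ} for subcategories and \cite{Y} for a functor to two-term complexes. Their proof starts from an object of $\D$. It uses the equivalence to get a bijection on isomorphism classes, turns a minimal approximation of the object into a minimal projective presentation, and then compares two rigidity criteria, treating the summands in $\add T[1]$ separately.

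We start from the module instead. Let $C(M,P)$ be the direct sum of $P[1]$ and the cone of a minimal projective presentation of $M$. Applying $\Hom_\D(T,-)$ recovers $M$, and \emph{cancelling the cone recovers $P$}. This observation replaces the equivalence, together with the lifting of isomorphisms and indecomposability from the quotient category. No minimal approximation is needed, since the presentation is minimal by construction. The defining triangle of $C(M,P)$ then settles rigidity for all summands at once. The four bijections take about a page (Section \ref{s3}), and the order takes one more lemma (Section \ref{s4}).

The ingredients have precedents. Taking cones of presentations is the usual way to see that $\Hom_\D(T,-)$ is dense \cite{KR,IY}, and it is used for decorated representations by Plamondon \cite{Pl}. The dictionary between pairs and presentations appears in Derksen--Fei \cite{DF}. The formula in Lemma \ref{key} is a quantitative form of \cite[Lemma 2.3]{FGL}; compare \cite[Proposition 4.15]{Pl} and \cite[Section 2.2]{Y}. Lemma \ref{fac} is \cite[Lemma 4.3]{YZ}, and only there do we need the functor to be full. Our contribution is the cancellation argument and the shorter route it opens. The theorem on mutation in \cite{YZ} is a separate result, which we do not treat.

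\medskip

Section \ref{s2} collects the definitions and proves the few standard facts that we use. Section \ref{s3} establishes the bijections, Section \ref{s4} compares the orders, and Section \ref{s5} gives an example.

\medskip

We fix the following conventions. The field $k$ is arbitrary, $D=\Hom_k(-,k)$, and $\D$ is a $k$-linear Hom-finite Krull--Schmidt triangulated category. Modules are finitely generated left modules. We write $|X|$ for the number of isomorphism classes of indecomposable summands of $X$, and $\add X$ for the summands of finite direct sums of copies of $X$. For a module $M$, $\Fac M$ consists of the quotients of modules in $\add M$. The morphisms $X\to Y$ that factor through $\add U$ form the subspace $[U](X,Y)$. Finally, $\iso\mathcal C$ is the monoid of isomorphism classes in $\mathcal C$ under $\oplus$.

\section{Preliminaries}\label{s2}

\subsection{Support $\tau$-tilting modules}

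Let $\la$ be a finite dimensional $k$-algebra with Nakayama functor $\nu$. For a module $M$, let $p_M\colon P_1\to P_0$ be a minimal projective presentation. It is unique up to isomorphism and additive in $M$, and $\tau M=\Ker\nu p_M$ by definition.

\begin{lem}\label{pres}
\begin{enumerate}
\item[(1)] A morphism in $\proj\la$ with cokernel $M$ is isomorphic to a direct sum $p_M\oplus(P\to0)\oplus\mathrm{id}_Q$ with $P,Q\in\proj\la$.
\item[(2)] {\rm\cite[Proposition 2.4]{AIR}} For any module $N$, the map
\[\Hom_\la(p_M,N)\colon\Hom_\la(P_0,N)\longrightarrow\Hom_\la(P_1,N)\]
has kernel $\Hom_\la(M,N)$ and cokernel $D\Hom_\la(N,\tau M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A surjection from a projective module is the direct sum of a projective cover and a map to $0$. Let $Q_1\to Q_0$ be the given morphism. Applying this to $Q_0\to M$ gives $Q_0=P_0\oplus Q$, with kernel $\operatorname{Im}p_M\oplus Q$. Now apply it to $Q_1\to\operatorname{Im}p_M\oplus Q$.

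(2) The kernel is given by left exactness. The dual map is $\Hom_\la(N,\nu p_M)$, whose kernel is $\Hom_\la(N,\tau M)$.
\end{proof}

\begin{defn}[\cite{AIR}]
A \emph{pair} $(M,P)$ consists of $M\in\md\la$ and $P\in\proj\la$; it is \emph{basic} if both are. It is \emph{$\tau$-rigid} if $\Hom_\la(M,\tau M)=0=\Hom_\la(P,M)$. It is \emph{support $\tau$-tilting} if also $|M|+|P|=|\la|$. In that case $M$ is a \emph{support $\tau$-tilting module}, and a \emph{$\tau$-tilting module} if $P=0$.
\end{defn}

As usual, $M$ is \emph{tilting} if $\pd M\le1$, $\Ext^1_\la(M,M)=0$ and $|M|=|\la|$. The sets of isomorphism classes of basic $\tau$-rigid pairs and of basic support $\tau$-tilting, $\tau$-tilting and tilting modules are denoted by $\tau\rigid\,\la$, $\mathrm s\tau\tilt\,\la$, $\tau\tilt\,\la$ and $\mathrm{tilt}\,\la$. On $\mathrm s\tau\tilt\,\la$, write $M\ge N$ if $\Fac M\supseteq\Fac N$.

The next proposition is well known \cite{Sk,AIR}. It concerns modules only, and serves just to show that $M$ determines $P$ and that $\ge$ is a partial order; a reader who accepts this may skip it. To avoid importing tilting theory, we prove it by counting dimensions in the manner of \cite{AR}. The linear independence step is due to Auslander \cite{Au}.

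\begin{prop}\label{bound}
\begin{enumerate}
\item[(1)] Every $\tau$-rigid pair satisfies $|M|+|P|\le|\la|$.
\item[(2)] Basic support $\tau$-tilting pairs $(M,P)$ and $(N,Q)$ with $\Fac M=\Fac N$ are isomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $M=M_1\oplus\dots\oplus M_r$ is basic, with each $M_i$ indecomposable. For a module $L$, put $d_i(L)=\dim\Hom_\la(M_i,L)$, and let $tL$ be the sum of the images of all maps $M\to L$. As $tL\in\Fac M$, we have $\Hom_\la(tL,\tau M_i)=0=\Hom_\la(P,tL)$. If $P_1^i\to P_0^i$ denotes $p_{M_i}$, then Lemma \ref{pres}(2) gives
\[d_i(L)=d_i(tL)=\dim\Hom_\la(P^i_0,tL)-\dim\Hom_\la(P^i_1,tL).\]
So each $d_i$ is a linear combination of the composition multiplicities $L\mapsto[tL:S]$, where $S$ runs over the $|\la|-|P|$ simple modules with $\Hom_\la(P,S)=0$.

It remains to see that $d_1,\dots,d_r$ are linearly independent. Fix $j$, and let $u\colon M^m\to M_j$ have as components a basis of $\rad(M,M_j)$. The image of $\Hom_\la(M_i,u)$ is $\rad(M_i,M_j)$. Hence
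\[d_i(M_j)-d_i(M^m)+d_i(\Ker u)=\dim\Hom_\la(M_i,M_j)-\dim\rad(M_i,M_j),\]
which is non-zero exactly when $i=j$. This proves independence.

(2) Since $M\in\Fac N$ and $N\in\Fac M$, the pair $(M\oplus N,P\oplus Q)$ is $\tau$-rigid. By (1), it has no indecomposable summands beyond those of $(M,P)$, and none beyond those of $(N,Q)$.
\end{proof}

\subsection{Cluster-tilting objects}

An object $T$ of $\D$ is \emph{cluster-tilting} if
\[\add T=\{X\mid\Hom_\D(T,X[1])=0\}=\{X\mid\Hom_\D(X,T[1])=0\}.\]
Fix such an object and put $\la=\End_\D(T)^{op}$. The homological functor $\ol{(-)}=\Hom_\D(T,-)\colon\D\to\md\la$ vanishes on $\add T[1]$. By Yoneda's lemma it identifies $\add T$ with $\proj\la$, and we use the same letters for corresponding objects and morphisms. Thus $|T|=|\la|$, and
\begin{equation}\label{yon}
\Hom_\D(P,Y)=\Hom_\la(P,\ol Y)\qquad(P\in\add T,\ Y\in\D).
\end{equation}

\begin{lem}[\cite{KR,KZ}]\label{cone}
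Every object $X$ of $\D$ is the cone of a morphism in $\add T$.
\end{lem}

\begin{proof}
Choose $g\colon T^m\to X$ with $\ol g$ surjective, and a triangle $Z\to T^m\xrightarrow{g}X\to Z[1]$. Since $\ol{T[1]}=0$, the long exact sequence gives $\ol{Z[1]}=0$. Hence $Z\in\add T$.
\end{proof}

\section{Cones and support $\tau$-tilting modules}\label{s3}

For a pair $(M,P)$, regard $p_M\colon P_1\to P_0$ as a morphism in $\add T$ and set
\[C(M,P)=\operatorname{Cone}(p_M)\oplus P[1].\]
So $X=C(M,P)$ lies in a triangle
\begin{equation}\label{tri}
P_1\oplus P\xrightarrow{\ f=(p_M,\,0)\ }P_0\xrightarrow{\ g\ }X\xrightarrow{\ h\ }(P_1\oplus P)[1].
\end{equation}
As $\ol{(-)}$ kills the last term, $\ol g$ is surjective and $\ol X\cong\Coker p_M=M$.

\begin{prop}\label{bij}
The map $C\colon\iso(\md\la)\times\iso(\proj\la)\to\iso\D$ is an isomorphism of monoids.
\end{prop}

\begin{proof}
It is well defined and additive, because minimal presentations and cones are so up to isomorphism. By Lemmas \ref{cone} and \ref{pres}(1), every object is the cone of some $p_M\oplus(P\to0)\oplus\mathrm{id}_Q$, and this cone is $C(M,P)$. So $C$ is surjective.

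Suppose that $C(M,P)\cong C(N,Q)$. Applying $\ol{(-)}$ gives $M\cong N$, so $\operatorname{Cone}(p_M)\cong\operatorname{Cone}(p_N)$. By the Krull--Schmidt property we may cancel this summand, which leaves $P[1]\cong Q[1]$.
\end{proof}

An isomorphism of monoids respects decompositions into indecomposables. Therefore
\begin{equation}\label{count}
|C(M,P)|=|M|+|P|,\qquad C(M,P)\text{ is basic}\iff(M,P)\text{ is basic}.
\end{equation}
The objects of $\add T[1]$ are the $C(0,Q)$, so $P[1]$ is a maximal summand of $C(M,P)$ in $\add T[1]$. It follows that $C^{-1}$ is exactly the map used in \cite{YZ}:
\[X=X'\oplus X''\longmapsto\widetilde X=(\ol{X'},\ol{X''[-1]}),\]
where $X''$ is a maximal summand of $X$ in $\add T[1]$.

\begin{lem}\label{key}
Let $X=C(M,P)$, with triangle \eqref{tri}, and let $Y\in\D$.
\begin{enumerate}
\item[(1)] For $u\colon X\to Y$, we have $u\in[T[1]](X,Y)\iff\ol u=0\iff u$ factors through $h$.
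\item[(2)] $[T[1]](X,Y[1])\cong D\Hom_\la(\ol Y,\tau M)\oplus\Hom_\la(P,\ol Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $u$ factors through $\add T[1]$, then $\ol u=0$. If $\ol u=0$, then $ug=0$ by \eqref{yon}, so $u$ factors through $h$. Finally, the target of $h$ lies in $\add T[1]$.

(2) The triangle gives an exact sequence
\[\Hom_\D(P_0,Y)\xrightarrow{\ v\mapsto vf\ }\Hom_\D(P_1\oplus P,Y)\xrightarrow{\ v\mapsto v[1]h\ }\Hom_\D(X,Y[1]).\]
By (1), the second map has image $[T[1]](X,Y[1])$. By \eqref{yon}, the first has cokernel $\Coker\Hom_\la(p_M,\ol Y)\oplus\Hom_\la(P,\ol Y)$. Now use Lemma \ref{pres}(2).
\end{proof}

Let $T[1]\rigid\,\D$ and $T[1]\tilt\,\D$ be the sets of isomorphism classes of basic $T[1]$-rigid and basic $T[1]$-cluster tilting objects. Inside the latter, $T[1]\tilt_T\D$ consists of the objects with no non-zero summand in $\add T[1]$. Among these, $T[1]\tilt^0_T\D$ consists of the objects $X$ whose factorization ideal $I_X=[X](T[1],T[1])$, introduced in \cite{BBT}, is zero.

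\begin{thm}\label{main}
The map $X\mapsto\widetilde X$ induces bijections
\begin{align*}
&\mathrm{(a)}\quad T[1]\rigid\,\D\longleftrightarrow\tau\rigid\,\la,
&&\mathrm{(b)}\quad T[1]\tilt\,\D\longleftrightarrow\mathrm s\tau\tilt\,\la,\\
&\mathrm{(c)}\quad T[1]\tilt_T\D\longleftrightarrow\tau\tilt\,\la,
&&\mathrm{(d)}\quad T[1]\tilt^0_T\D\longleftrightarrow\mathrm{tilt}\,\la.
\end{align*}
In {\rm(b)--(d)}, the module corresponding to $X$ is $\ol X$.
\end{thm}

\begin{proof}
By Proposition \ref{bij} and \eqref{count}, the basic objects are parametrized as $X=C(M,P)$ by the basic pairs, and $\ol X\cong M$.

(a) Lemma \ref{key}(2) with $Y=X$ reads
\[[T[1]](X,X[1])\cong D\Hom_\la(M,\tau M)\oplus\Hom_\la(P,M).\]

(b) By (a) and \eqref{count}, $X$ is $T[1]$-cluster tilting if and only if $(M,P)$ is support $\tau$-tilting. Such a pair is determined by $M$, by Proposition \ref{bound}(2).

(c) This is the case $P=0$ of (b).

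(d) Let $P=0$. Every morphism $X\to T[1]$ factors through $h$ by Lemma \ref{key}(1), and the target of $h$ lies in $\add T[1]$. So $I_X=0$ if and only if $ha=0$ for all $a\colon T[1]\to X$. In view of the exact sequence
\[\Hom_\D(T[1],X)\xrightarrow{\ a\mapsto ha\ }\Hom_\D(T,P_1)\xrightarrow{\ p_M\ }\Hom_\D(T,P_0),\]
this says that $p_M$ is injective, that is, $\pd M\le1$. For such $M$, Lemma \ref{pres}(2) gives
\[\Ext^1_\la(M,M)=\Coker\Hom_\la(p_M,M)\cong D\Hom_\la(M,\tau M).\]
Hence the tilting modules are the $\tau$-tilting modules with $\pd M\le1$, and (d) follows from (c).
\end{proof}

\begin{rem}
Suppose only that $\Hom_\D(T,T[1])=0$, as in \cite{FGL}. The cones of morphisms in $\add T$ form a subcategory closed under summands \cite[Proposition 2.1(1)]{IY}. The proofs in this section apply unchanged to the objects of that subcategory.
\end{rem}

\section{The partial order}\label{s4}

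\begin{defn}[{\cite[Section 4.1]{YZ}}]
For $U\in\D$, let $U\ast[T[1]]$ consist of the objects $X$ that admit a triangle
\[U'\xrightarrow{\ w\ }X\xrightarrow{\ \eta\ }Z\longrightarrow U'[1]\]
with $U'\in\add U$ and $\eta\in[T[1]](X,Z)$. For $U,V\in T[1]\tilt\,\D$, write $U\ge V$ if $U\ast[T[1]]\supseteq V\ast[T[1]]$.
\end{defn}

\begin{lem}\label{fac}
An object $X$ lies in $U\ast[T[1]]$ if and only if $\ol X\in\Fac\ol U$.
\end{lem}

\begin{proof}
Complete any $w\colon U'\to X$ to a triangle as above. By Lemma \ref{key}(1), $\eta$ factors through $\add T[1]$ if and only if $\ol\eta=0$, that is, if and only if $\ol w$ is surjective. So it suffices to write every homomorphism $\varphi\colon\ol{U'}\to\ol X$ in the form $\ol w$. Take the triangle \eqref{tri} for $U'$. By \eqref{yon}, $\varphi\ol g=\ol v$ for some $v\colon P_0\to X$, and $vf=0$ because $gf=0$. Thus $v=wg$ for some $w$, and $\ol w=\varphi$ since $\ol g$ is surjective.
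\end{proof}

\begin{prop}\label{order}
For all $U,V\in\D$,
\[U\ast[T[1]]\supseteq V\ast[T[1]]\iff\Fac\ol U\supseteq\Fac\ol V.\]
Consequently $\ge$ is a partial order on $T[1]\tilt\,\D$, and the bijection in Theorem \ref{main}{\rm(b)} is an isomorphism of posets.
\end{prop}

\begin{proof}
Every module $M$ has the form $\ol X$, with $X=C(M,0)$, so the first claim follows from Lemma \ref{fac}. The bijection (b) therefore preserves and reflects $\ge$. This relation is a partial order on $\mathrm s\tau\tilt\,\la$ by Proposition \ref{bound}(2).
\end{proof}

This completes the proof of Theorem \ref{intro}.

\section{An example}\label{s5}

\begin{exm}
We recover \cite[Example 5.1]{YZ} by taking cones. Denote a uniserial module by its composition factors from top to socle. Let $\D$ be the stable module category of the self-injective Nakayama algebra with indecomposable projectives $1212$ and $2121$. The object $T=212\oplus2$ is cluster-tilting, and $\la$ is given by an oriented $2$-cycle with radical square zero.

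Put $P_a=212$ and $P_b=2$, so that $P_a[1]=1$ and $P_b[1]=121$. The simple $\la$-modules $S_a$ and $S_b$ are presented by the inclusion $2\to212$ and the projection $212\to2$. Hence $C(S_a,0)=21$ and $C(S_b,0)=12$. The six basic support $\tau$-tilting pairs give the following objects.
\[
\begin{array}{|c|c||c|c|}
\hline
(M,P)&C(M,P)&(M,P)&C(M,P)\\\hline
(P_a\oplus P_b,0)&212\oplus2&(S_a,P_b)&21\oplus121\\
(P_a\oplus S_a,0)&212\oplus21&(S_b,P_a)&12\oplus1\\
(P_b\oplus S_b,0)&2\oplus12&(0,P_a\oplus P_b)&1\oplus121\\\hline
\end{array}
\]
The object $X=21$ satisfies $X[1]\cong X$, so it is not rigid. It is $T[1]$-rigid, since $\tau S_a=S_b$ and Lemma \ref{key} gives $[T[1]](X,X[1])\cong D\Hom_\la(S_a,S_b)=0$.
\end{exm}

\end{document}
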